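\documentclass[letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\newcommand{\cfa}{c^{\forall}}
\newcommand{\cex}{c^{\exists}}
\newcommand{\vfa}{v^{\forall}}
\newcommand{\vex}{v^{\exists}}
\newcommand{\Yo}{\mathcal I}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}
\title{A perfect set of simple cardinal invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Starting from GCH, we force that a fixed perfect set of parameters
  $(f,g)$ gives pairwise different cardinals $\cfa(f,g)$, with every
  cardinal $\leq 2^{\aleph_0}$ of uncountable cofinality occurring exactly
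  once. The same holds, in the same model, for five related types of
  characteristics.
\end{abstract}
\maketitle

\section{Introduction}

How many products of sets of size $g(n)$ does it take to cover a product
of finite sets of size $f(n)$? For $0<g<f$ the answer, called
$\cfa(f,g)$, lies between $\aleph_1$ and $2^{\aleph_0}$. These cardinals
are $\Pi^0_1$ characteristics in the sense of Blass~\cite{Bl}. They depend
on a real parameter, and one can ask how far this dependence can go.

Goldstern and Shelah~\cite{GS} forced $\aleph_1$ many of them to be
different. They also announced a model in which a \emph{perfect set} of
parameters gives pairwise different values. As Kellner~\cite{Ke} reports,
the announced paper did not appear. He left the perfect set result for
future work and proved:
\begin{quote}
  Under CH, let $\mu=\mu^{\aleph_0}$ and
  $\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}<\mu$ for $\epsilon<\mu$.
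  In some cardinal preserving extension the continuum is $\mu$ and each
  $\kappa_\epsilon$ has the form $\cfa(f_\epsilon,g_\epsilon)$.
\end{quote}
Kellner and Shelah~\cite{KS09,KS12} added the variant $\cex$. Using a weakly
inaccessible cardinal, Kamo and Osuga~\cite{KO} obtained continuum many
covering numbers of Yorioka ideals $\Yo_\varphi$, and Brendle and
Mej\'ia~\cite{BM} continuum many values of the dual cardinal $\vfa$. The
strongest result in this line is due to Cardona, Klausner and
Mej\'ia~\cite{CKM}, building on~\cite{KM}:
\begin{quote}
  Under CH, one forcing gives continuum many different values to each of
  $\cfa$, $\cex$, $\vfa$, $\vex$, $\non(\Yo_\varphi)$ and
  $\cov(\Yo_\varphi)$.
\end{quote}
(See Definition~\ref{def:char} for these notions.)

In~\cite{Ke,KS12,CKM} the parameters are generic reals. The theorems do not
control the values at the other points of their closure, and we know of no
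proof of the perfect set result in the literature. We prove it here, for
all six types at once and without large cardinals:
\begin{quote}
  For each of the six types there is a computable family of parameters,
  indexed by $x\in2^\omega$, such that consistently different reals $x$
  always give different cardinals. The list of values can be prescribed as
  in Kellner's theorem.
\end{quote}
Here $x$ ranges over all reals of the extension. The parameters for $\cex$
differ from those for $\cfa$: we do not claim the equality
$\cex(f,g)=\cfa(f,g)$ that~\cite{KS12,CKM} obtain for generic pairs.

The difficulty is that the generics added for one real $x$ create new reals,
which need generics of their own. We avoid building this recursion into the
conditions. Instead we use a forcing $Q$ whose generics serve all $x$
simultaneously. In the $Q$-extension we assign the generics to reals by
recursion, keep only the part of each generic that concerns its own real,
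and pass to the intermediate model generated by these parts. An automorphism
argument (Lemma~\ref{lem:key}) shows that the discarded parts have no
influence on the reals of this model.

The forcing $Q$ is made from known ingredients. Indexing growth rates by a
binary tree comes from~\cite{GS,Ke}, and the norm from~\cite{KM,CKM}. Blocks,
their ranks, and the sets $w^p$ are adapted from Fischer, Goldstern, Kellner
and Shelah~\cite{FGKS}, and the use of blocks to increase $\vfa$ is
from~\cite{CKM}. Our proof of pure decision is a variant of the bigness and
halving argument of~\cite{RS,KS09,KS12}. We include all these proofs.

\section{The theorem and the forcing}

\begin{Def}\label{def:char}
  Let $f,g$ be sequences of positive integers. An $(f,g)$-slalom is a
  sequence $S$ with $S(n)\subseteq f(n)$ and $|S(n)|\leq g(n)$. For
  $y\in\prod f=\prod_nf(n)$ we write $y\in^*S$ if $y(n)\in S(n)$ for almost
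  all $n$, and $y\in^\infty S$ if this holds for infinitely many $n$.
  \begin{itemize}
    \item $\cfa(f,g)$ is the least size of a family $\mathcal S$ of
      $(f,g)$-slaloms such that each $y\in\prod f$ satisfies $y\in^*S$ for
      some $S\in\mathcal S$.\footnote{When this cardinal is infinite,
      ``almost all'' can be replaced by ``all''. As~\cite{Ke} requires
      $|S(n)|<g(n)$, our $\cfa(f,g)$ is called $\cfa(f,g+1)$ there.}
    \item $\vfa(f,g)$ is the least size of a set $Y\subseteq\prod f$ such that
      no $(f,g)$-slalom $S$ satisfies $y\in^*S$ for all $y\in Y$.
    \item $\cex(f,g)$ and $\vex(f,g)$ are defined likewise, using $\in^\infty$.
    \item Let $\varphi\in\omega^\omega$ be increasing. A sequence
      $\sigma\in(2^{<\omega})^\omega$ is $\varphi$-admissible if for each
      $m\geq1$ we have $|\sigma(k)|\geq\varphi(k^m)$ for almost all $k$. The
      Yorioka ideal $\Yo_\varphi$ (see~\cite{Yo}) consists of the subsets of
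      the sets
      $[\sigma]_\infty=\{z\in2^\omega:\exists^\infty k\ \sigma(k)\subseteq z\}$
      with $\sigma$ admissible. As usual, $\cov$ is the least number of sets in
      the ideal that cover $2^\omega$, and $\non$ is the least size of a
      subset of $2^\omega$ outside the ideal.
  \end{itemize}
\end{Def}

We first fix the parameters. Starting with $N_0=2$, set
\[
  B_i=64^{N_i^2},\quad g_i=B_i^{B_i},\quad K_i=(2g_i)^{i+1},\quad
  f_i=8^{K_i^2},\quad N_{i+1}=N_i2^{f_i},\quad e_i=8^{N_{i+1}}.
\]
We call the indices $i\in\omega$ \emph{cells}, and split them into intervals
$[l_n,l_{n+1})$ called \emph{levels}. Let $l_0=0$. Given $l_n$, put
$M_n=N_{l_n}$ and $R_n=B_{l_n}$. Level $n$ consists, for each $s\in2^n$ in
lexicographic order, of a single cell $i_s$ followed by an interval $J_s$ of
$2^{R_n}$ cells, the \emph{block} of $s$.

For a sequence $b$ let $\bar b(n)=\sum_{m\leq n}b(m)$ and $\bar b(-1)=0$. If
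$K$ is a strictly increasing sequence of positive integers, set $K(-1)=0$ and
\[
  \varphi_{b,K}(k)=\bar b(n)+k\qquad\text{for }K(n-1)\leq k<K(n).
\]

\begin{Def}\label{def:par}
  For $x\in2^\omega$, $n\in\omega$ and $s=x\res n$ let
  \begin{align*}
    f^x(n)&=f_{i_s},& b^x(n)&=\prod_{i\in J_s}f_i,& a^x(n)&=8^{b^x(n)},\\
    g^x(n)&=g_{i_s},& h^x(n)&=b^x(n)\sum_{i\in J_s}\frac{g_i}{f_i},&
    d^x(n)&=g_{\min J_s}.
  \end{align*}
  Let $\varphi^x=\varphi_{K^2,K}$ for $K(n)=K_{i_{x\res n}}$, and
  $\psi^x=\varphi_{b^x,K}$ for $K(n)=K_{\min J_{x\res n}}$.
\end{Def}

Each of these functions depends computably and injectively on $x$. In
particular $\{(f^x,g^x):x\in2^\omega\}$ is a perfect set, and so are the other
parameter sets in the theorem.

\begin{Thm}\label{thm:main}
  Assume CH. Let $\mu=\mu^{\aleph_0}$ and
  $\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}\leq\mu$ $(\epsilon<\mu)$ be
  infinite cardinals. Then some proper, $\omega^\omega$-bounding,
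  $\aleph_2$-cc forcing $P$ forces that there is a bijection
  $\epsilon\mapsto x_\epsilon$ from $\mu$ onto $2^\omega$ such that, for
  $x=x_\epsilon$,
  \begin{gather*}
    \vex(f^x,g^x)=\non(\Yo_{\varphi^x})=\cfa(f^x,g^x)=\kappa_\epsilon,\\
    \vfa(b^x,h^x)=\cov(\Yo_{\psi^x})=\cex(a^x,d^x)=\kappa_\epsilon.
  \end{gather*}
\end{Thm}

Under GCH we may let $\mu$ be the $\omega_1$-th fixed point of the aleph
function. There are $\mu$ many cardinals $\kappa\leq\mu$ of uncountable
cofinality, and all of them satisfy $\kappa^{\aleph_0}=\kappa$. Since $P$
preserves cofinalities, listing them without repetition gives:

\begin{Cor}\label{cor:main}
  If ZFC is consistent, then so is the following: the map
  $x\mapsto\cfa(f^x,g^x)$ is a bijection from $2^\omega$ onto the set of
  cardinals $\leq2^{\aleph_0}$ of uncountable cofinality, and the other five
  characteristics of Theorem~\ref{thm:main} define the same map.
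\end{Cor}

The range of this map cannot be any larger:

\begin{Lem}
  In ZFC, $\cfa(f^x,g^x)$ has uncountable cofinality.
\end{Lem}

\begin{proof}
  Write $f=f^x$, $g=g^x$ and $\lambda=\cfa(f,g)$. We use two facts
  from~\cite[1.4 and 1.13]{GS}: $\lambda$ is uncountable, and if
  $F\geq g^2$ then $\cfa(F^m,g)=\cfa(F,g)$ for all $m\geq1$. For $k\geq1$
  let $F_k(n)=2^{\lfloor2^{-k}\log_2f(n)\rfloor}$. Then
  $g^2\leq F_k\leq f\leq F_k^{2^{k+1}}$ almost everywhere, so
  $\cfa(F_k,g)=\lambda$. As $\prod_kF_k(n)\leq f(n)$, we can fix surjections
  $f(n)\to\prod_kF_k(n)$.

  Let $\mathcal S_k$ $(k\geq1)$ be families of fewer than $\lambda$ many
  $(f,g)$-slaloms. Choose $y_k\in\prod F_k$ such that $y_k\in^*S'$ fails
  whenever $S'$ is the image of a member of $\mathcal S_k$ in the $k$-th
  factor. If $y\in\prod f$ has the components $y_k$, then $y\in^*S$ fails for
  all $S\in\bigcup_k\mathcal S_k$.
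\end{proof}

The next lemma reduces the theorem to two lower and two upper bounds. It is a
version of~\cite[Lemma 2.12]{CKM}, which goes back to~\cite{KO,KM}.

\begin{Lem}\label{lem:yorioka}
  In ZFC, for all $x\in2^\omega$,
  \[
    \vex(f^x,g^x)\leq\non(\Yo_{\varphi^x})\leq\cfa(f^x,g^x),\qquad
    \vfa(b^x,h^x)\leq\cov(\Yo_{\psi^x})\leq\cex(a^x,d^x).
  \]
\end{Lem}

\begin{proof}
  Let $\varphi=\varphi_{b,K}$, where $a,d,b,h,K$ satisfy
  \begin{equation}\label{eq:block}
    \bar d(n)^{n+1}\leq K(n),\qquad K(n)h(n)<b(n),\qquad
    2^{\bar b(n)+K(n)}\leq a(n).
  \end{equation}

  Regard the binary strings of length $\bar b(n)+K(n)$ as elements of $a(n)$.
  For $z\in2^\omega$ let $\hat z(n)$ be the initial segment of $z$ of this
  length. Given an $(a,d)$-slalom $S$, list the strings in $S(n)$ as
  $\sigma(k)$ for $\bar d(n-1)\leq k<\bar d(n)$, padding the list with strings
  of the same length. For these $k$ and $1\leq m\leq n+1$ we have $k^m<K(n)$,
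  hence $\varphi(k^m)\leq|\sigma(k)|$. So
  $\{z:\hat z\in^\infty S\}\subseteq[\sigma]_\infty\in\Yo_\varphi$. This gives
  $\cov(\Yo_\varphi)\leq\cex(a,d)$ and $\vex(a,d)\leq\non(\Yo_\varphi)$.

  For a $(b,h)$-slalom $S$ let $z_S\in2^\omega$ be the concatenation of the
  characteristic functions of the sets $S(n)\subseteq b(n)$. Let $\sigma$ be
  admissible. For large $n$ and $K(n-1)\leq k<K(n)$, the part of $\sigma(k)$
  on $[\bar b(n-1),\bar b(n))$ codes a subset of $b(n)$. Choose
  $y_\sigma(n)<b(n)$ outside all those of these sets that have size at most
  $h(n)$. Then $y_\sigma\in^*S$ implies $z_S\notin[\sigma]_\infty$. This gives
  $\vfa(b,h)\leq\cov(\Yo_\varphi)$ and $\non(\Yo_\varphi)\leq\cfa(b,h)$.

  Apply this to $(a,d,b,h)=(f^x,g^x,K^2,g^x)$ and to $(a^x,d^x,b^x,h^x)$,
  with the respective $K$ from Definition~\ref{def:par}. In both cases
  $\bar d\leq2d$, $\bar b+K\leq3b$ and $a=8^b$, which yields the first and
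  third parts of~\eqref{eq:block}. The second part follows from $g_i<K_i$ and
  from
  \[
    K_{\min J_s}\sum_{i\in J_s}g_i/f_i\leq\sum_iK_i^2\,8^{-K_i^2}<1,
  \]
  respectively. Finally, $\cfa(K^2,g^x)\leq\cfa(f^x,g^x)$.
\end{proof}

From now on the ground model $V$ satisfies the hypotheses of
Theorem~\ref{thm:main}.

Let $X_i$ be the set of subsets of $f_i$ of size exactly $g_i$. For
$C\subseteq X_i$ let $\gamma(C)$ be the least size of a subset of $f_i$ that
is contained in no member of $C$. The \emph{norm} of a nonempty $C$ is
$\|C\|=\log_{B_i}\gamma(C)$.

\begin{Lem}\label{lem:norm}
  The norm is monotone, singletons have norm $0$, and $\|X_i\|\geq B_i$.
  Moreover, for nonempty $C\subseteq X_i$:
  \begin{enumerate}
    \item Every coloring of $C$ with at most $B_i$ colors has a nonempty color
      class of norm at least $\|C\|-1$.
    \item If $\|C\|\geq1$, $Y\subseteq f_i$ and $|Y|\leq N_i$, then
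      $C'=\{S\in C:Y\subseteq S\}$ is nonempty and $\|C'\|\geq\|C\|-1$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  The function $\gamma$ is monotone. It takes the value $0$ at $\emptyset$,
  $1$ at singletons and $g_i+1$ at $X_i$. It is also subadditive, which
  gives~(1). For~(2), note that
  $\gamma(C')\geq\gamma(C)-|Y|\geq\gamma(C)/2$.
\end{proof}

Let $I$ be the disjoint union of sets $I_\epsilon$ of size $\kappa_\epsilon$
$(\epsilon<\mu)$ and a set $I_*$ of size~$\mu$.

\begin{Def}\label{def:Q}
  A condition $p\in Q$ consists of a nonempty countable set
  $\dom(p)\subseteq I$, nonempty sets $p(\alpha,i)\subseteq X_i$ for
  $\alpha\in\dom(p)$ and $i\in\omega$, an infinite set
  $w^p\subseteq\omega\setminus\{0\}$ of \emph{checkpoints}, and finite sets
  $u^p_n\subseteq\dom(p)$ and $\emptyset\neq T^p_n\subseteq\omega$ for
  $n\in w^p$. Let $\rk(p,\alpha,s)$ be the largest $k\in\omega$ such that
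  $\|p(\alpha,i)\|\geq k$ for at least $2^k$ cells $i\in J_s$, and let
  $\ell(p,n)=(\log_2|T^p_n|)/M_n$. We require:
  \begin{itemize}
    \item[(Q1)] For each $i$, at most one of the sets $p(\alpha,i)$ is not a
      singleton.
    \item[(Q2)] $\limsup_n\min_{s\in2^n}\|p(\alpha,i_s)\|=\infty$ for each
      $\alpha\in\dom(p)$.
    \item[(Q3)] If $m<n$ are checkpoints, then $u^p_m\subseteq u^p_n$ and
      $\max T^p_m\leq\min T^p_n$.
    \item[(Q4)] $\bigcup_nu^p_n=\dom(p)$ and
      $\limsup_{n\in w^p}\ell(p,n)=\infty$.
    \item[(Q5)] If $n\in w^p$, $\alpha\in u^p_n$ and $|s|\geq n$, then
      $\rk(p,\alpha,s)\geq\max T^p_n$.
  \end{itemize}
  We set $q\leq p$ if $\dom(q)\supseteq\dom(p)$,
  $q(\alpha,i)\subseteq p(\alpha,i)$ for all $\alpha\in\dom(p)$ and all $i$,
  $w^q\subseteq w^p$, and $u^q_n\supseteq u^p_n$ and $T^q_n\subseteq T^p_n$
  for $n\in w^q$.
\end{Def}

So $Q$ is a lim-sup forcing on the cells $i_s$ and a lim-inf forcing on the
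blocks. An example of a condition is given by $\dom(p)=u^p_n=\{\alpha\}$,
$p(\alpha,i)=X_i$ and $T^p_n=[R_n/2,R_n]$ for all $n\geq1$. Discarding
checkpoints gives a stronger condition, as long as $\ell$ stays unbounded.
The forcing $P$ will be a complete subalgebra of the Boolean completion
of~$Q$.

\section{Preservation of cardinals, rapid reading}

\begin{Lem}\label{lem:cc}
  $Q$ is $\aleph_2$-cc, and for each $\beta\in I$ the conditions with $\beta$
  in their domain are dense.
\end{Lem}

\begin{proof}
  Suppose that a bijection $\pi:\dom(p)\to\dom(p')$ carries $p$ to $p'$ and
  is the identity on $\dom(p)\cap\dom(p')$. We show that $p$ and $p'$ are
  compatible.

  Start with the union of the two arrays. For each
  $\alpha\in\dom(p)\setminus\dom(p')$ give every cell to one of $\alpha$ and
  $\pi(\alpha)$, and shrink the set of the other one at this cell to a
  singleton. Distribute the cells $i_s$ by whole levels, so that both
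  coordinates still satisfy (Q2). In a block of rank $k\geq1$, give each of
  them $2^{k-1}$ cells of norm at least $k$. Now (Q1) holds, and no rank has
  dropped by more than~$1$. Use the sets $u^p_n\cup u^{p'}_n$, remove the
  largest element of each $T^p_n$, and discard $n$ if nothing is left. The
  result extends $p$ and $p'$.

  By CH and the $\Delta$-system lemma, any $\aleph_2$ conditions include two
  as above. To add $\beta$ to the domain of $p$, let $p'$ be $p$ with one
  coordinate renamed to $\beta$.
\end{proof}

\begin{Def}
  \begin{itemize}
    \item $[p]$ is the compact space
      $\prod_{(\alpha,i)\in\dom(p)\times\omega}p(\alpha,i)$. For $\xi\in[p]$
      we write $\xi\res i$ for the restriction to the cells below $i$.
    \item $\pos(p,n)=\{\xi\res l_n:\xi\in[p]\}$. For $t\in\pos(p,n)$, the
      condition $p\wedge t$ results from replacing $p(\alpha,i)$ by
      $\{t(\alpha,i)\}$ for $i<l_n$ and discarding the checkpoints below $n$.
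    \item $p$ \emph{essentially decides} a name $\tau$ if for some $n$ all
      $p\wedge t$ with $t\in\pos(p,n)$ decide $\tau$.
    \item $q\leq_np$ means: $q\leq p$ and $n\in w^q$; the checkpoints $m<n$ and
      their sets $u_m,T_m$ are the same in $p$ and $q$; and for $i<l_n$ the set
      $q(\alpha,i)$ equals $p(\alpha,i)$ if $\alpha\in\dom(p)$, and is a
      singleton otherwise. In this case we identify $\pos(q,n)$ with
      $\pos(p,n)$.
  \end{itemize}
\end{Def}

By (Q1) there are at most $N_i$ restrictions $\xi\res i$ with $\xi\in[p]$. In
particular $|\pos(p,n)|\leq M_n$. Every $q\leq p$ has an extension below some
$p\wedge t$ with $t\in\pos(p,n)$. So a generic filter $G$ determines an array
$\eta$ on $I\times\omega$, where $\eta(\alpha,i)$ is the unique element common
to all $p(\alpha,i)$ with $p\in G$ and $\alpha\in\dom(p)$. If $p\in G$ and $t$
is the restriction of $\eta$ to $\dom(p)\times l_n$, then $p\wedge t\in G$.

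Suppose that $n=0$, or that $n\in w^p$ and $|T^p_n|\geq2$. A \emph{thinning of
$p$ from $n$} is obtained as follows. Replace each $p(\alpha,i)$ with
$i\geq l_n$ by a nonempty subset, lowering the norm by at most $1$. For each
checkpoint $m\geq n$ remove the largest element of $T^p_m$, and discard $m$ if
nothing is left. Ranks drop by at most $1$, so the result $q$ is a condition
below $p$. (For a checkpoint $m<n$, property (Q5) at levels $\geq n$ follows
from (Q3) and from (Q5) at $n$.) If $n>0$, then $q\leq_np$.

At each cell there are only finitely many ways to thin. Hence every sequence of
thinnings from $n$ has a subsequence converging to a thinning $q$, in the sense
that at each cell almost all its terms agree with $q$.

\begin{Lem}[Bigness]\label{lem:big}
  Let $p$ and $n$ be as above, and let $H:[p]\to\prod_ie_i$ be continuous. There
  is a thinning $q$ of $p$ from $n$ such that on $[q]$, for all $i\geq l_n$,
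  the sequence $H(\xi)\res i$ depends only on $\xi\res i$.
\end{Lem}

\begin{proof}
  Fix $k\geq l_n$, and choose $j\geq k$ such that $H(\xi)\res k$ depends only on
  $\xi\res j$. We thin the cells $i=j-1,\dots,l_n$ in this order. When we reach
  $i$, the value $H(\xi)\res\min(k,i+1)$ depends only on $\xi\res(i+1)$. If
  there is a non-singleton at cell $i$, color each of its elements by the
  function $\xi\res i\mapsto H(\xi)\res\min(k,i)$ that it induces. The number of
  colors is at most
  \[
    \Bigl(\prod_{i'<i}e_{i'}\Bigr)^{N_i}\leq\bigl(8^{2N_i}\bigr)^{N_i}=B_i.
  \]
  Pass to a color class given by Lemma~\ref{lem:norm}(1). Then
  $H(\xi)\res\min(k,i)$ depends only on $\xi\res i$.

  This gives a thinning $q_k$ that works for $l_n\leq i\leq k$. For fixed $i$
  the required property involves only finitely many cells, as $H$ is
  continuous. So any limit of a subsequence of the $q_k$ works for all
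  $i\geq l_n$.
\end{proof}

\begin{Lem}[Fusion]\label{lem:fusion}
  Let $p_k\in Q$, $n_0<n_1<\cdots$ and $\alpha_k\in\dom(p_k)$. Assume that each
  element of $\bigcup_k\dom(p_k)$ equals $\alpha_k$ for infinitely many $k$, and
  that for all $k$:
  \begin{enumerate}
    \item $n_k\in w^{p_k}$, $\alpha_k\in u^{p_k}_{n_k}$, $\ell(p_k,n_k)\geq k+1$,
      and $\min_{s\in2^m}\|p_k(\alpha_k,i_s)\|\geq k$ for some $m<n_k$.
    \item $p_{k+1}\leq_{n_k}p_k$ and $\ell(p_{k+1},n_k)\geq k$.
  \end{enumerate}
  Then there is a $q$ with $q\leq_{n_k}p_k$ and $\ell(q,n_k)\geq k$ for all $k$.
\end{Lem}

\begin{proof}
  Let $\dom(q)=\bigcup_k\dom(p_k)$. Each set $p_k(\alpha,i)$ is eventually
  constant, and so are the checkpoints below any given level together with their
  data. Let $q$ consist of the eventual values. Every instance of (Q1), (Q3) and
  (Q5) is inherited from some $p_k$. Assumptions (1) and (2) and the choice of
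  the $\alpha_k$ give (Q2) and (Q4).
\end{proof}

Given $p_k$ and $\alpha_k$, there are arbitrarily large $n_k$ satisfying~(1), and
the $\alpha_k$ can be chosen by the usual bookkeeping. So in applications we only
have to explain how to get~(2).

\begin{Lem}[Halving]\label{lem:half}
  Let $\tau$ be a name for an ordinal, $k\in\omega$, $n\in w^p$ and
  $\ell(p,n)\geq k+1$. There is a $q\leq_np$ with $\ell(q,n)\geq k$ such that for
  each $t\in\pos(q,n)$, either $q\wedge t$ decides $\tau$, or no
  $r\leq q\wedge t$ with $n\in w^r$ decides $\tau$.
\end{Lem}

\begin{proof}
  Shrink $T^p_n$ to size $2^{(k+1)M_n}$. We treat the at most $M_n$ elements $t$
  one after the other, each time losing half of $T_n$. Both alternatives persist
  under $\leq_n$, so it suffices to describe one step.

  Let $p'$ be the current condition, and let $T^-$ and $T^+$ be the lower and the
  upper half of $T^{p'}_n$. Let $p^+$ be $p'$ with $T^+$ in place of $T^{p'}_n$.
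  If no $r\leq p^+\wedge t$ with $n\in w^r$ decides $\tau$, continue with $p^+$.

  Otherwise fix such an $r$. As $n=\min w^r$, we may assume that $r(\alpha,i)$ is
  a singleton for all $\alpha$ and all $i<l_n$. Define $p''$ from $r$ by three
  changes:
  \begin{itemize}
    \item restore the sets $p'(\alpha,i)$ for $\alpha\in\dom(p')$ and $i<l_n$;
    \item restore the checkpoints of $p'$ below $n$, with their data;
    \item replace $T^r_n$ by $T^-$.
  \end{itemize}
  Since $T^r_n\subseteq T^+$, we have (Q3), and (Q5) holds at $n$. This implies
  (Q5) at the restored checkpoints for levels $\geq n$; for lower levels it is
  inherited from $p'$. So $p''\in Q$ and $p''\leq_np'$. Every extension of
  $p''\wedge t$ becomes an extension of $r$ when the checkpoint $n$ is discarded.
  Hence $p''\wedge t$ decides $\tau$, and we continue with $p''$.
\end{proof}

\begin{Lem}[Pure decision]\label{lem:pure}
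  Let $\tau$ be a name for an ordinal, $n\in w^p$ and $|T^p_n|\geq2$. Then some
  $q\leq_np$ with $|T^q_n|=|T^p_n|-1$ essentially decides $\tau$.
\end{Lem}

\begin{proof}
  Build a fusion sequence with $p_0=p$ and $n_0>n$, applying Lemma~\ref{lem:half}
  at each $n_k$. In the limit, discard all checkpoints above $n$ other than the
  $n_k$. This gives $p^*\leq_np$ with $T^{p^*}_n=T^p_n$. The sets
  \[
    U_m=\{\xi\in[p^*]:\ p^*\wedge(\xi\res l_m)\text{ decides }\tau\}
  \]
  are clopen and increase with $m$. Apply Lemma~\ref{lem:big}, with $H(\xi)(0)$
  the truth value of $\xi\in U_m$ and all other entries $0$. We get a thinning
  $q_m$ of $p^*$ from $n$ such that for each $t\in\pos(p^*,n)$ the set
  $[q_m\wedge t]$ is contained in $U_m$ or disjoint from it. If
  $[q_m]\subseteq U_m$ for some $m$, then $q_m$ is as required.

  Otherwise there is a single $t$ with $[q_m\wedge t]\cap U_m=\emptyset$ for
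  infinitely many $m$. Let $q$ be the limit of a subsequence of these $q_m$. As the
  $U_m$ are clopen and increasing, $[q\wedge t]$ is disjoint from all of them.

  Choose $r\leq q\wedge t$ deciding $\tau$, a checkpoint $m=n_k$ of $r$, and
  $\xi\in[r]$. The condition $r\wedge(\xi\res l_m)$ decides $\tau$ and has the
  checkpoint $m$. So the corresponding element of $\pos(p_{k+1},m)$ satisfies the
  first alternative of Lemma~\ref{lem:half}. Therefore the restriction of $\xi$ to
  $\dom(p^*)\times\omega$ lies in $[q\wedge t]\cap U_m$, a contradiction.
\end{proof}

Let $\dot y$ be a name for an element of $\omega^\omega$. We say that $p$
\emph{reads $\dot y$ by $H$} if $H:[p]\to\omega^\omega$ is a continuous function
coded in $V$ and $p$ forces $\dot y=H(\dot\eta\res(\dom(p)\times\omega))$. We call
$H$ \emph{rapid} if for all $i$ the sequence $H(\xi)\res i$ depends only on
$\xi\res i$.

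\begin{Lem}\label{lem:proper}
  $Q$ is proper and $\omega^\omega$-bounding, and preserves cardinals and
  cofinalities. Every name for an element of $\omega^\omega$ is read by densely
  many conditions. For a name for an element of $\prod_ie_i$ we can require $H$ to
  be rapid.
\end{Lem}

\begin{proof}
  Given $p$ and names $\tau_k$ for ordinals, Lemma~\ref{lem:pure} yields a fusion
  sequence in which $p_{k+1}$ essentially decides $\tau_k$. The limit $q$
  essentially decides every $\tau_k$. With $\tau_k=\dot y(k)$ this gives reading
  and $\omega^\omega$-bounding. Lemma~\ref{lem:big} with $n=0$ makes $H$ rapid.

  Let $\mathcal M$ be a countable elementary submodel of a large $H(\chi)$ with
  $p,Q\in\mathcal M$, and let the $\tau_k$ list its names for ordinals. We can
  choose each $p_k$ in $\mathcal M$. Then $q$ forces each $\tau_k$ into a finite
  set that belongs to $\mathcal M$, so $q$ is $\mathcal M$-generic. Together with
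  Lemma~\ref{lem:cc}, properness gives the preservation of cardinals and
  cofinalities.
\end{proof}

The lower bounds will come from the following property of $\eta$.

\begin{Lem}\label{lem:catch}
  In $V[G]$, for each $y\in\prod_if_i$, all but countably many $\alpha\in I$
  satisfy:
  \begin{enumerate}
    \item For infinitely many $n$, $y(i_s)\in\eta(\alpha,i_s)$ for all $s\in2^n$.
    \item For almost all $s\in2^{<\omega}$ there is an $i\in J_s$ with
      $y(i)\in\eta(\alpha,i)$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  Let $p$ read a name $\dot y$ for an element of $\prod_if_i$ by a rapid $H$, and
  let $\alpha\notin\dom(p)$. It suffices to show that $p$ forces (1) and (2). Let
  $q\leq p$ with $\alpha\in\dom(q)$, and let
  $C=\{i:\|q(\alpha,i)\|\geq1\}$.

  If $i\in C$, then $q(\beta,i)$ is a singleton for every $\beta\in\dom(p)$,
  by~(Q1). As $H$ is rapid, $q$ forces $\dot y(i)$ into a set $Y_i\subseteq f_i$
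  of size at most $N_i$. By Lemma~\ref{lem:norm}(2) there is a thinning $r$ of $q$
  from $0$ such that for $i\in C$ all members of $r(\alpha,i)$ include $Y_i$. So
  $r$ forces $\dot y(i)\in\dot\eta(\alpha,i)$ for all $i\in C$. By (Q2), $C$
  includes $\{i_s:s\in2^n\}$ for infinitely many $n$. By (Q4) and (Q5), $C$ meets
  almost every block.
\end{proof}

\section{The complete subforcing $P$, $2^\omega=\{x_\epsilon:\epsilon<\mu\}$}

For $x\in2^\omega$ let
\[
  A(x)=\bigcup_{n\in\omega}\bigl(\{i_{x\res n}\}\cup J_{x\res n}\bigr),
  \qquad\text{and let}\qquad A_*=\{i_{0^n1}:n\in\omega\}.
\]
These sets of cells are pairwise almost disjoint.

We work in $V[G]$ and attach to each $\alpha\in I$ one of these sets, called
$A_\alpha$. Suppose that $A_\alpha$ is already defined for all $\alpha\in u$, and
that $\zeta$ belongs to $\Omega_u=\prod_{(\alpha,i)\in u\times\omega}X_i$. Then we
define $\eta^\zeta\in\Omega_u$ by
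\[
  \eta^\zeta(\alpha,i)=
  \begin{cases}
    \eta(\alpha,i)&\text{if }i\in A_\alpha,\\
    \zeta(\alpha,i)&\text{otherwise.}
  \end{cases}
\]
A \emph{term} is a triple $(u,\zeta,H)\in V$, where $u\subseteq I$ is countable in
$V$, $\zeta\in\Omega_u$, and $H$ is (a code for) a continuous function
$\Omega_u\to2^\omega$. Its \emph{value} is $H(\eta^\zeta)$. There are
$\mu^{\aleph_0}=\mu$ terms. Fix in $V$ a well-order of them of type $\mu$.

\begin{Def}\label{def:rec}
  Set $A_\alpha=A_*$ for $\alpha\in I_*$. At stage $\epsilon<\mu$, call a term
  $(u,\zeta,H)$ \emph{available} if
  $u\subseteq I_*\cup\bigcup_{\delta<\epsilon}I_\delta$. Let $x_\epsilon$ be the
  value of the first available term whose value is not in
  $\{x_\delta:\delta<\epsilon\}$, and set $A_\alpha=A(x_\epsilon)$ for
  $\alpha\in I_\epsilon$.
\end{Def}

\begin{Lem}\label{lem:rec}
  $x_\epsilon$ is defined for all $\epsilon<\mu$, and the value of every term is
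  some $x_\epsilon$.
\end{Lem}

\begin{proof}
  By (Q2), for $\alpha\in\dom(p)$ there is an $i\in A_*$ with $|p(\alpha,i)|>1$.
  So by density the functions $\eta(\alpha,\cdot)\res A_*$ for $\alpha\in I_*$ are
  pairwise different. Fix in $V$ a point $\zeta\in\prod_iX_i$ and a continuous
  injection $H:\prod_iX_i\to2^\omega$. The terms $(\{\alpha\},\zeta,H)$ with
  $\alpha\in I_*$ are always available and have $\mu$ different values. As $\mu$
  is a cardinal in $V[G]$, the recursion never stops.

  Since $\mu$ has uncountable cofinality, each term is available from some stage
  on. If its value were never chosen, then all later stages would use pairwise
  different terms preceding it. But it has fewer than $\mu$ predecessors.
\end{proof}

\begin{Def}
  Let $\dot Z$ be the $Q$-name for
  \[
    Z=\{(\alpha,i,\eta(\alpha,i)):\alpha\in I,\ i\in A_\alpha\}.
  \]
  $P$ is the complete subalgebra of the Boolean completion of $Q$ generated by
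  the truth values of the statements $(\alpha,i,S)\in\dot Z$, for $\alpha\in I$,
  $i\in\omega$ and $S\in X_i$. We identify $G$ with the generic ultrafilter that
  it generates and set $W=V[G\cap P]$.
\end{Def}

Being a complete subforcing, $P$ is proper, $\omega^\omega$-bounding and
$\aleph_2$-cc. To prove the theorem it suffices to show that its conclusion holds
in $W$, for every $Q$-generic $G$. Clearly $Z\in W$. So $W$ contains the sequences
$(A_\alpha)_{\alpha\in I}$ and $(x_\epsilon)_{\epsilon<\mu}$, and every
$\eta^\zeta$ with $\zeta\in V$.

A real of $W$ is read from $\eta$ by some condition of $Q$. The next lemma says that
the discarded entries of $\eta$ can be overwritten without changing the result.

\begin{Lem}\label{lem:key}
  Let $\dot y$ be a $P$-name for an element of $\omega^\omega$, and let $p\in G$
  read $\dot y$ by $H$. Then $\dot y[G]=H(\eta^\zeta)$ for every
  $\zeta\in[p]\cap V$.
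\end{Lem}

\begin{proof}
  Let $F$ be a finite set of pairs $(\alpha,i)$ with $\alpha\in\dom(p)$ and
  $i\notin A_\alpha$. Let $\eta_F$ agree with $\zeta$ on $F$ and with $\eta$
  elsewhere. For each $(\alpha,i)\in F$ choose a permutation of $f_i$ that maps
  the set $\eta(\alpha,i)$ onto the set $\zeta(\alpha,i)$. It induces a norm
  preserving permutation of $X_i$. Applying these permutations at the positions
  in $F$ defines an automorphism $\pi\in V$ of $Q$. The filter $G'=\pi[G]$ is
  generic, and its array is $\eta_F$.

  We have $p\in G'$. Indeed, choose $n$ with $F\subseteq\dom(p)\times l_n$, and let
  $t$ and $t'$ be the restrictions of $\eta$ and $\eta_F$ to this set. Then
  $p\wedge t\in G$, and $\pi(p\wedge t)=p\wedge t'\leq p$ because $\zeta\in[p]$.

  Next, Definition~\ref{def:rec} produces the same reals $x_\epsilon$ from $\eta_F$
  as from $\eta$. For if this is true below $\epsilon$, then the sets $A_\alpha$
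  defined so far are the same. The two arrays agree at all $(\alpha,i)$ with
  $i\in A_\alpha$, so all available terms have the same values, and the same
  $x_\epsilon$ is chosen. It follows that $\dot Z[G']=\dot Z[G]$.

  So $G$ and $G'$ agree on the generators of $P$. By genericity, agreement is
  preserved under complements and under suprema of sets in $V$. By induction on the
  generation of $P$ in $V$ we get $G\cap P=G'\cap P$. Hence
  \[
    \dot y[G]=\dot y[G']=H\bigl(\eta_F\res(\dom(p)\times\omega)\bigr).
  \]
  As $F$ grows, the arguments of $H$ converge to $\eta^\zeta$, and $H$ is continuous.
\end{proof}

\begin{Cor}\label{cor:onto}
  In $W$, the map $\epsilon\mapsto x_\epsilon$ is a bijection from $\mu$ onto
  $2^\omega$.
\end{Cor}

\begin{proof}
  It is injective by construction. Let $\dot y$ be a $P$-name for an element of
  $2^\omega$. Some $p\in G$ reads it by a function $H:[p]\to2^\omega$. In $V$, pick
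  $\zeta\in[p]$ and extend $H$ to $\Omega_{\dom(p)}$ by composing it with a
  coordinatewise retraction onto $[p]$. By Lemma~\ref{lem:key}, $\dot y[G]$ is the
  value of the term $(\dom(p),\zeta,H)$. Now use Lemma~\ref{lem:rec}.
\end{proof}

\section{The values, $\kappa_\epsilon\leq\vex,\vfa$ and $\cfa,\cex\leq\kappa_\epsilon$}

Fix $\epsilon<\mu$ and set $x=x_\epsilon$. By Lemma~\ref{lem:yorioka} and
Corollary~\ref{cor:onto}, the next two lemmas finish the proof of
Theorem~\ref{thm:main}.

\begin{Lem}
  In $W$, $\kappa_\epsilon\leq\vex(f^x,g^x)$ and $\kappa_\epsilon\leq\vfa(b^x,h^x)$.
\end{Lem}

\begin{proof}
  Identify $b^x(n)$ with the cartesian product $\prod_{i\in J_{x\res n}}f_i$. For
  $\alpha\in I_\epsilon$ let
  \[
    S_\alpha(n)=\eta(\alpha,i_{x\res n}),\qquad
    S'_\alpha(n)=\{z\in b^x(n):\exists i\in J_{x\res n}\ z(i)\in\eta(\alpha,i)\}.
  \]
  Then $S_\alpha$ is an $(f^x,g^x)$-slalom and $S'_\alpha$ is a $(b^x,h^x)$-slalom.
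  Both are in $W$, since $A_\alpha=A(x)$.

  An element of $\prod f^x$ or of $\prod b^x$ can be viewed as a function on a set of
  cells. Padding with zeros turns it into an element of $\prod_if_i$. Let $Y$ be a set
  of fewer than $\kappa_\epsilon$ such elements. As $\kappa_\epsilon$ is uncountable,
  some $\alpha\in I_\epsilon$ satisfies (1) and (2) of Lemma~\ref{lem:catch} for all of
  them. If $Y\subseteq\prod f^x$, then $y\in^\infty S_\alpha$ for all $y\in Y$ by~(1).
  If $Y\subseteq\prod b^x$, then $y\in^*S'_\alpha$ for all $y\in Y$ by~(2).
\end{proof}

\begin{Lem}
  In $W$, $\cfa(f^x,g^x)\leq\kappa_\epsilon$ and $\cex(a^x,d^x)\leq\kappa_\epsilon$.
\end{Lem}

\begin{proof}
  We treat the two inequalities together. In Case~A let $E_n=\{i_{x\res n}\}$ and
  $(f,g)=(f^x,g^x)$. In Case~B let $E_n=J_{x\res n}$ and $(f,g)=(a^x,d^x)$. In both
  cases $E_n$ is an interval of cells of level $n$ contained in $A(x)$, and
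  \[
    N_{\min E_n}\leq g(n),\qquad f(n)\leq e_{\max E_n}.
  \]

  {\bf The slaloms.}
  Consider the triples $(p,H,\zeta)\in V$ with $p\in Q$, $\zeta\in[p]$ and
  $H:[p]\to\prod_ie_i$ rapid. For such a triple we define in $W$ the set $S(n)$ of
  all values $H(\xi)(\max E_n)<f(n)$, where $\xi\in[p]$ satisfies, for all
  $\alpha\in\dom(p)$ and $i\in E_n$,
  \begin{equation}\label{eq:slalom}
    \xi(\alpha,i)=
    \begin{cases}
      \eta(\alpha,i)&\text{if }\alpha\in I_\epsilon,\\
      \zeta(\alpha,i)&\text{otherwise.}
    \end{cases}
  \end{equation}
  As $H$ is rapid, such a value is determined by $\xi\res\min E_n$. So
  $|S(n)|\leq N_{\min E_n}$, and $S$ is an $(f,g)$-slalom.

  The family $\mathcal S$ of all these slaloms is defined from $Z$ and a set in $V$,
  so it belongs to $W$. Renaming the coordinates outside $I_\epsilon$ does not change
  $S$. Up to such renaming there are, in $V$, at most
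  $\kappa_\epsilon^{\aleph_0}\cdot2^{\aleph_0}=\kappa_\epsilon$ triples. Hence
  $|\mathcal S|\leq\kappa_\epsilon$ in $W$.

  {\bf Free levels.}
  Let $\nu\in W\cap\prod f$. Define $y\in W$ by $y(\max E_n)=\nu(n)$, and $y(i)=0$ at
  all other cells. Choose a $P$-name $\dot y$ for $y$ that is forced to be in
  $\prod_ie_i$, and a $p\in G$ that reads $\dot y$ by a rapid $H$. Let
  $D=\dom(p)\setminus I_\epsilon$.

  For $\alpha\in D$ the set $A_\alpha\cap A(x)$ is finite. Since $D$ is a countable set
  of $V$ and $Q$ is $\omega^\omega$-bounding, there is a sequence
  $(m_\alpha)_{\alpha\in D}\in V$ such that
  \[
    A_\alpha\cap E_n=\emptyset\qquad\text{whenever }\alpha\in D\text{ and }n\geq m_\alpha.
  \]
  Let $C_n$ be $\{i_s:s\in2^n\}$ in Case~A and $\bigcup_{s\in2^n}J_s$ in Case~B. So
  $E_n\subseteq C_n$. Call $n$ \emph{free} for $r\leq p$ if $r(\alpha,i)$ is a
  singleton whenever $i\in C_n$, $\alpha\in D$ and $n<m_\alpha$. This notion is defined
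  in $V$. We now extend an arbitrary $q\leq p$ to a condition $r$ with many free levels.

  {\bf Case A.}
  For $\alpha\in D$ and $|s|<m_\alpha$, shrink $q(\alpha,i_s)$ to a singleton. Each
  coordinate is changed at finitely many cells, and no rank changes. So we get a
  condition $r\leq q$ for which every $n$ is free.

  {\bf Case B.}
  Choose checkpoints $n_0<n_1<\cdots$ of $q$ such that $\ell(q,n_k)\geq k$, and
  $n_{k+1}>m_\alpha$ for all $\alpha\in D\cap u^q_{n_k}$. Discard the other checkpoints.
  For each $k$, each $\alpha\in D\setminus u^q_{n_k}$ and each $i\in C_{n_{k+1}-1}$,
  shrink $q(\alpha,i)$ to a singleton. This preserves (Q5): if $\alpha\in u^q_{n_j}$
  and $n_{k+1}-1\geq n_j$, then $k\geq j$, so $\alpha\in u^q_{n_k}$ and $\alpha$ is not
  changed at level $n_{k+1}-1$. We get a condition $r\leq q$ for which all the levels
  $n_{k+1}-1$ are free.

  {\bf Covering $\nu$.}
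  By density there is an $r\leq p$ in $G$ for which all $n$ are free (Case~A), or
  infinitely many $n$ are free (Case~B). In $V$, let $\zeta\in[p]$ be the restriction of
  an element of $[r]$. Let $S\in\mathcal S$ be the slalom given by $(p,H,\zeta)$.

  Suppose that $n$ is free for $r$. We check that $\xi=\eta^\zeta$, which lies in
  $[p]\cap W$, satisfies~\eqref{eq:slalom}. Let $i\in E_n$.
  \begin{itemize}
    \item If $\alpha\in\dom(p)\cap I_\epsilon$, then $i\in A_\alpha$, so
      $\xi(\alpha,i)=\eta(\alpha,i)$.
    \item If $\alpha\in D$ and $n\geq m_\alpha$, then $i\notin A_\alpha$, so
      $\xi(\alpha,i)=\zeta(\alpha,i)$.
    \item If $\alpha\in D$ and $n<m_\alpha$, then $\eta(\alpha,i)$ and $\zeta(\alpha,i)$
      both lie in the singleton $r(\alpha,i)$, so again $\xi(\alpha,i)=\zeta(\alpha,i)$.
  \end{itemize}
  Lemma~\ref{lem:key} now gives
  \[
    \nu(n)=y(\max E_n)=H(\eta^\zeta)(\max E_n)\in S(n).
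  \]
  So $\nu\in^*S$ in Case~A, and $\nu\in^\infty S$ in Case~B.
\end{proof}

\end{document}
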